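\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Pp}{\mathcal P}
\newcommand{\MinP}{\mathit{Min}\mathcal P}
\newcommand{\unit}{\hat{\mathcal P}_x(\hat B_x)}
\DeclareMathOperator{\Lip}{Lip}

\subjclass[2020]{35P15, 58C40, 53C17}
\keywords{sub-Laplacian, conformal eigenvalue bounds, counting function}

\title{A short proof of conformal sub-Laplacian eigenvalue bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hassannezhad and Kokarev that bounds sub-Laplacian eigenvalues in a conformal class in terms of the conformal minimal volume. No decomposition into annuli is used. The test-functions come from one greedy sequence of balls, and only the sum of their energies is estimated. The argument covers non-compact domains and gives explicit constants.
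\end{abstract}

\maketitle

\section{Introduction and statements of main results}

\subsection{Motivation}
Let $(M,H,g_0)$ be a complete regular sub-Riemannian manifold of Hausdorff dimension $Q$, and let $\Omega\subset M$ be a compact subdomain; the case of a closed manifold $\Omega=M$ is included. A metric $g$ on $H$ determines the Popp measure $\Pp_g$ and an intrinsic sub-Laplacian, whose Neumann eigenvalues on $\Omega$ we write as
$$
0=\lambda_1(g)<\lambda_2(g)\leqslant\lambda_3(g)\leqslant\ldots
$$
The following extension of Korevaar's inequality~\cite{Korv} is the main result of Hassannezhad and Kokarev~\cite[Theorem~1.2]{HK}. It involves the conformal minimal volume $\MinP(\Omega,[g_0])$ and the volume $\unit$ of the unit ball in the nilpotent approximation at $x$; see Sect.~\ref{prem} for the notation.

\begin{theorem}
\label{t1}
There are constants $C_0$ and $C_1$, depending only on $Q$, such that every metric $g$ conformal to $g_0$ on a compact subdomain $\Omega$ satisfies
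$$
\lambda_k(g)\Pp_g(\Omega)^{2/Q}\leqslant C_0\cdot\MinP(\Omega,[g_0])^{2/Q}+C_1\cdot\big(\max_\Omega\unit\big)^{2/Q}k^{2/Q}
$$
for all $k\geqslant 1$.
\end{theorem}

The difficult step in the known proof is a decomposition theorem for metric measure spaces, quoted from~\cite{Ha11}. That theorem is itself built on two others: the construction of disjoint annuli by Grigor'yan, Netrusov, and Yau~\cite[Sect.~3]{GNY}, which develops~\cite{Korv,GY99}, and the construction of uniformly separated sets by Colbois and Maerten~\cite{CM08}. It ends in an alternative, and each of the two cases requires its own test-functions. These decompositions continue to be the standard tools for bounds of this kind, see for example~\cite{CP21,SZ}. The purpose of this paper is to prove Theorem~\ref{t1} {\em without any of them}.

\subsection{Main results}
We deduce Theorem~\ref{t1} from an inequality for the Neumann counting function $N_g(\Omega,\lambda)$, in which $\Omega$ need not be compact and the parameters $N$ and $\alpha$ of the conformal minimal volume are arbitrary.

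\begin{theorem}
\label{t2}
Let $(M,H,g_0)$ be a complete regular sub-Riemannian manifold with $Q\geqslant 2$, and let $g$ be a metric conformal to $g_0$ on a subdomain $\Omega\subset M$, with $\Pp_g(\Omega)<+\infty$. Let $N\geqslant 1$ be an integer, let $\alpha\geqslant 1$, and suppose that $a=\alpha\sup_\Omega\unit$ is finite. Then
\begin{equation}
\label{main}
\lambda\,\Pp_g(\Omega)^{2/Q}\leqslant 64N^3\Big(\MinP(\Omega,[g_0],N,\alpha)+8N^6a\,N_g(\Omega,\lambda)\Big)^{2/Q}
\end{equation}
for all $\lambda>0$.
\end{theorem}

This also contains the general form of Theorem~\ref{t1} given in~\cite[Theorem~4.5]{HK}, and shows that the floor function used there for non-compact domains can be omitted.

The idea of the proof is as follows. Annuli are used in~\cite{GNY,HK} because a ball with a single hole carries a cut-off function of bounded $Q$-energy; the hard part is to find many disjoint annuli of large mass. We allow any number of holes. Balls are chosen one after another, and from each we delete enlarged copies of {\em all} earlier ones, so that disjointness is automatic. An individual cut-off function may now have large energy. However, the supports are disjoint, and so in the {\em sum} of the energies each hole is paid for only once. A bound for this sum is all that is needed.

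Several ingredients are borrowed. Disjointly supported test-functions, combined with H\"older's inequality and the conformal invariance of the $Q$-energy, are the framework of~\cite{Korv,GNY}; it was carried over to Carnot-Carath\'eodory distances in~\cite{Ko13,HK}. Removing neighbourhoods of heavy sets in succession is the method of~\cite{CM08}, where the scale is fixed. The closest precedent known to us for the choice of balls is Wang's work~\cite{Wa21} on the volume spectrum, where balls of prescribed residual volume are enlarged and removed in turn, and the total area of the cuts is estimated. What we add is the observation that such a selection, together with the functions~\eqref{test} and the pointwise bound~\eqref{point}, replaces the decomposition theorems in the eigenvalue problem.

\subsection{Organisation of the paper}
Sect.~\ref{prem} fixes the notation and recalls why Lipschitz functions may serve as test-functions. Both theorems are proved in Sect.~\ref{proofs}. In Sect.~\ref{conseq} we recover the other general bounds of~\cite[Sect.~4]{HK}. Only definitions are taken from~\cite{HK}.

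\section{Preliminaries and background material}
\label{prem}

\subsection{Sub-Riemannian manifolds and conformal invariants}
We refer to~\cite{Mo02} for the basic notions. Throughout, $H\subset TM$ is a regular bracket-generating distribution on a connected manifold, and subdomains have smooth, possibly empty, boundary. For a metric $h$ on $H$ we write $d_h$ for the Carnot-Carath\'eodory distance and $B(x,r)$ for its open balls. This distance induces the topology of $M$, and if it is complete, then closed balls are compact. The function $\unit$ depends only on the conformal class of $h$, and is continuous by~\cite{ABB12}.

Following~\cite{HK}, we call a complete metric $h$ {\em locally $(N,\alpha)$-normalised} if for all $x\in M$ and $0<r\leqslant 1$
\begin{itemize}
\item[(C)] the ball $B(x,r)$ can be covered by $N$ balls of radius $r/2$;
\item[(G)] $\Pp_h(B(x,r))\leqslant\alpha\unit r^Q$.
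\end{itemize}
It is {\em globally $(N,\alpha)$-normalised} if this holds for all $r>0$. The invariant $\MinP(\Omega,[g_0],N,\alpha)$ is the infimum of $\Pp_h(\Omega)$ over locally $(N,\alpha)$-normalised metrics $h$ conformal to $g_0$, with $\inf\varnothing=+\infty$. The {\em conformal minimal volume} $\MinP(\Omega,[g_0])$ is its value for certain parameters $N(Q)$ and $\alpha(Q)$ that depend only on $Q$. Their choice plays no role below.

Denote by $Du$ the restriction of the differential of $u$ to $H$, so that $\abs{Du}_g$ is the length of the horizontal gradient. If $g=\varphi h$, then $d\Pp_g=\varphi^{Q/2}d\Pp_h$, and $\abs{\xi}_g=\varphi^{-1/2}\abs{\xi}_h$ for every measurable section $\xi$ of $H^*$. Thus $\abs{\xi}_g^Qd\Pp_g=\abs{\xi}_h^Qd\Pp_h$, and for $Q\geqslant 2$ H\"older's inequality gives
\begin{equation}
\label{holder}
\int_\Omega\abs{\xi}_g^2d\Pp_g\leqslant\Pp_g(\Omega)^{1-2/Q}\left(\int_\Omega\abs{\xi}_h^Qd\Pp_h\right)^{2/Q}.
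\end{equation}

\subsection{The counting function and Lipschitz test-functions}
The counting function $N_g(\Omega,\lambda)$ is the supremum of the dimensions of subspaces of $C_c^\infty(M)$ on which the form
$$
\mathcal E_\lambda(u)=\int_\Omega\big(\abs{Du}_g^2-\lambda u^2\big)d\Pp_g
$$
is negative definite. For compact $\Omega$ it is the number of Neumann eigenvalues strictly less than $\lambda$. We use the following classical facts, see~\cite{Fr44,FSSC97,GN98}.

\begin{prop}
\label{lip}
Let $u$ be a compactly supported $d_h$-Lipschitz function on $M$. Then:
\begin{itemize}
\item[(i)] the distribution $Du$ is a bounded measurable section of $H^*$, and almost everywhere
$$
\abs{Du}_h(x)\leqslant\Lip u(x):=\limsup_{y\to x}\abs{u(y)-u(x)}/d_h(x,y);
$$
\item[(ii)] there are $v_n\in C_c^\infty(M)$ such that $v_n\to u$ uniformly and $Dv_n\to Du$ in $L^Q(\Pp_h)$.
\end{itemize}
\end{prop}

To recall the reason for~(i), let $Y$ be a local horizontal unit vector field with flow $\Phi_s$. Since $d_h(x,\Phi_sx)\leqslant\abs{s}$, the quotients $(u\circ\Phi_s-u)/s$ are uniformly bounded, and the upper limit of their absolute values as $s\to0$ is at most $\Lip u$. They converge to $Yu$ as distributions, so $\abs{Yu}\leqslant\Lip u$ almost everywhere by Fatou's lemma. One then lets $Y$ run through a countable dense set of directions in a local orthonormal frame. Part~(ii) is Friedrichs' lemma on mollifiers, applied in charts after a partition of unity.

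\begin{cor}
\label{count}
Suppose that $Q\geqslant 2$, that $g$ is conformal to $h$ on $\Omega$, and that $\Pp_g(\Omega)<+\infty$. In a family of $d_h$-Lipschitz functions with disjoint compact supports, at most $N_g(\Omega,\lambda)$ members satisfy $\mathcal E_\lambda(u)<0$.
\end{cor}
\begin{proof}
The matrix of $\mathcal E_\lambda$ on finitely many such members is diagonal and negative definite. By~\eqref{holder} it stays negative definite when they are replaced by sufficiently close smooth approximations from Prop.~\ref{lip}.
\end{proof}

\section{Proofs of Theorems~\ref{t1} and~\ref{t2}}
\label{proofs}

\subsection{A sequence of balls in a metric measure space}

\begin{lemma}
\label{balls}
Let $(X,d)$ be a non-empty separable metric space in which every ball of radius $4r\leqslant 1$ can be covered by $L$ balls of radius $r$. Let $\mu$ be a finite non-atomic Borel measure on $X$, and let $m>0$. Then there are points $x_i\in X$ and radii $0<r_i\leqslant 1/4$, where $i=1,2,\ldots$, such that, with
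$$
E_i=B(x_i,r_i)\setminus\bigcup_{j<i}B(x_j,4r_j)\qquad\text{and}\qquad S=\{i: r_i<1/4\},
$$
we have
$$
\mathrm{(i)}\ \ \mu(E_i)\leqslant m,\qquad
\mathrm{(ii)}\ \ \#S\leqslant\frac{2L\mu(X)}{m},\qquad
\mathrm{(iii)}\ \ \sum_i\mu(E_i)\geqslant\frac{\mu(X)}{2L}.
$$
\end{lemma}
\begin{proof}
Suppose that the balls with indices $j<i$ have been chosen, and set
$$
X_i=X\setminus\bigcup_{j<i}B(x_j,4r_j),\qquad q_i(r)=\sup_{x\in X}\mu(X_i\cap B(x,r)).
$$
Since $\mu$ has no atoms, $q_i(r)^2\leqslant(\mu\times\mu)\{(y,z):d(y,z)<2r\}\to 0$ as $r\to 0$. Let $r_i$ be the largest of the numbers $4^{-1},4^{-2},\ldots$ with $q_i(r_i)\leqslant m$, and choose $x_i$ so that $\mu(E_i)\geqslant q_i(r_i)/2$. Then~(i) holds, and by the covering hypothesis
\begin{equation}
\label{double}
q_i(4r_i)\leqslant Lq_i(r_i)\leqslant 2L\mu(E_i).
\end{equation}
For $i\in S$ the left-hand side exceeds $m$, by the maximality of $r_i$. The sets $E_i$ are disjoint, and~(ii) follows.

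In particular, $r_i=1/4$ for all large $i$, and then $q_i(1/4)\leqslant2\mu(E_i)\to 0$. Hence $\bigcap X_i$ meets every ball of radius $1/4$ in a null set, and is null by separability. Using~\eqref{double} again, we obtain
\[
\mu(X)=\sum_i\mu(X_i\setminus X_{i+1})\leqslant\sum_iq_i(4r_i)\leqslant 2L\sum_i\mu(E_i).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}
\label{core}
We may assume that the right-hand side of~\eqref{main} is finite. Fix a locally $(N,\alpha)$-normalised metric $h$ conformal to $g_0$ and a real number $t>N_g(\Omega,\lambda)$. Write $V=\Pp_g(\Omega)$ and $L=N^3$.

By~(C), a $d_h$-ball of radius $4r\leqslant1$ is covered by $L$ balls of radius $r/2$, and each of these that meets $\Omega$ lies in a ball of radius $r$ centred in $\Omega$. Thus Lemma~\ref{balls} applies to $X=\Omega$ with the restriction of $d_h$, the measure $\mu=\Pp_g$, and $m=V/(4Lt)$. For this value of $m$ we have $\#S\leqslant 8L^2t$.

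Put $\rho_j=d_h(\cdot,x_j)/r_j$, and define Lipschitz functions on $M$ by
\begin{equation}
\label{test}
u_i=\max\big\{0,\ \min\{1,\ 2-\rho_i,\ \rho_1-3,\ \ldots,\ \rho_{i-1}-3\}\big\}.
\end{equation}
The function $u_i$ equals $1$ on $E_i$, and is supported in the compact set
$$
F_i=\{\rho_i\leqslant 2\}\cap\bigcap_{j<i}\{\rho_j\geqslant 3\}.
$$
These sets are disjoint, since for $j<i$ we have $\rho_j\leqslant2$ on $F_j$ and $\rho_j\geqslant3$ on $F_i$. We estimate the total energy of the $u_i$'s from both sides.

By Corollary~\ref{count}, fewer than $t$ indices satisfy $\mathcal E_\lambda(u_i)<0$. For every other index the energy of $u_i$ is at least $\lambda\mu(E_i)$. Hence, by parts~(i) and~(iii) of the lemma,
\begin{equation}
\label{lower}
\sum_i\int_\Omega\abs{Du_i}_g^2d\Pp_g\geqslant\lambda\left(\frac{V}{2L}-tm\right)=\frac{\lambda V}{4L}.
\end{equation}

For the upper bound, let $x\in F_i$. An entry $\rho_j-3$ with $\rho_j(x)>4$ exceeds $1$ near $x$, and can be omitted there from the minimum in~\eqref{test}. As $\rho_j$ is $(1/r_j)$-Lipschitz, we get
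$$
\Lip u_i(x)\leqslant\max\{1/r_j:\ j\leqslant i,\ \rho_j(x)\leqslant 4\}.
$$
Outside $F_i$ we have $\Lip u_i=0$. Since each point lies in at most one $F_i$, and $1/r_j=4$ for $j\notin S$, Prop.~\ref{lip} yields
\begin{equation}
\label{point}
\sum_i\abs{Du_i}_h^Q\leqslant 4^Q+\sum_{j\in S}r_j^{-Q}\,\mathbf 1_{\{\rho_j\leqslant 4\}}\qquad\text{almost everywhere.}
\end{equation}
For $j\in S$ the set $\{\rho_j\leqslant4\}$ is a closed ball of radius $4r_j<1$ centred in $\Omega$. Letting $r$ decrease to $4r_j$ in~(G), we see that its $\Pp_h$-measure is at most $a(4r_j)^Q$. So the integral of~\eqref{point} over $\Omega$ is at most $4^Q(\Pp_h(\Omega)+a\,\#S)$. Now inequality~\eqref{holder}, applied to the sum $\xi=\sum Du_i$ of disjointly supported terms, gives
\begin{equation}
\label{upper}
\sum_i\int_\Omega\abs{Du_i}_g^2d\Pp_g\leqslant 16\,V^{1-2/Q}\big(\Pp_h(\Omega)+8L^2at\big)^{2/Q}.
\end{equation}
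Comparing~\eqref{lower} and~\eqref{upper}, we arrive at
$$
\lambda V^{2/Q}\leqslant 64L\big(\Pp_h(\Omega)+8L^2at\big)^{2/Q}.
$$
It remains to let $t$ decrease to $N_g(\Omega,\lambda)$ and to take the infimum over $h$.\qed

\subsection{Proof of Theorem~\ref{t1}}
Let $Q\geqslant2$. Since $\lambda_1(g)=0$, we may assume that $k\geqslant2$. Apply Theorem~\ref{t2} with $N=N(Q)$, $\alpha=\alpha(Q)$, and $\lambda=\lambda_k(g)$, so that $N_g(\Omega,\lambda)\leqslant k-1$. The function $s\mapsto s^{2/Q}$ is subadditive, and the claim follows with
$$
C_0=64N^3\qquad\text{and}\qquad C_1=64N^3(8N^6\alpha)^{2/Q}.
$$
If $Q=1$, then $\Omega$ is an interval or a circle, $\unit=2$, and the explicit spectrum gives $\lambda_k(g)\Pp_g(\Omega)^2\leqslant\pi^2k^2$.\qed

\section{Lower bounds for counting functions}
\label{conseq}

We keep the notation and hypotheses of Theorem~\ref{t2}.

\subsection{Locally normalised metrics}
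Set $C_0=64N^3$ and $c=(8N^6)^{-1}C_0^{-Q/2}$. By subadditivity, inequality~\eqref{main} implies
$$
N_g(\Omega,\lambda)\geqslant c\,a^{-1}\Big(\lambda\Pp_g(\Omega)^{2/Q}-C_0\MinP(\Omega,[g_0],N,\alpha)^{2/Q}\Big)^{Q/2}
$$
whenever the expression in brackets is non-negative. This is~\cite[Theorem~4.5]{HK}, with the same dependence of the constants on $N$ and $Q$, and without the floor function.

\subsection{Globally normalised metrics}
Suppose that $g_0$ is globally $(N,\alpha)$-normalised. Then so is $h=\varepsilon^2g_0$ for every $\varepsilon>0$. If $\Pp_{g_0}(\Omega)$ is finite, in particular if $\Omega$ is compact, then $\MinP(\Omega,[g_0],N,\alpha)=0$, and
$$
N_g(\Omega,\lambda)\geqslant c\,a^{-1}\Pp_g(\Omega)\lambda^{Q/2}.
$$
In general, fix $o\in\Omega$ and take $\varepsilon$ so small that, in the distance $d_h$, the set $X=\Omega\cap B(o,1/2)$ satisfies $\Pp_g(X)\geqslant\Pp_g(\Omega)/2$. Repeat Sect.~\ref{core}, applying Lemma~\ref{balls} to this $X$ with $m=\Pp_g(X)/(4Lt)$. The bound~\eqref{lower} loses at most a factor $2$. All the sets $F_i$ lie in $B(o,1)$, so $\Pp_h(\Omega)$ in~\eqref{upper} can be replaced by $\Pp_h(B(o,1))\leqslant a$. Hence
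$$
\lambda\Pp_g(\Omega)^{2/Q}\leqslant 2C_0\big(a+8N^6a\,N_g(\Omega,\lambda)\big)^{2/Q}.
$$
Since $(8N^6)^{-1}<1$, we conclude that
$$
N_g(\Omega,\lambda)\geqslant\big\lfloor 2^{-Q/2}c\,a^{-1}\Pp_g(\Omega)\lambda^{Q/2}\big\rfloor.
$$
Together with the compact case, this is~\cite[Theorem~4.7]{HK}.

\subsection{The Hausdorff sub-Laplacian}
By~\cite{ABB12}, the $Q$-dimensional spherical Hausdorff measure $\mathcal S_g$ satisfies $d\Pp_g=2^{-Q}\unit\,d\mathcal S_g$. The density here is positive, continuous, and conformally invariant, so~\eqref{holder} and Corollary~\ref{count} hold with $\mathcal S$ in place of $\Pp$. In this setting condition~(G) is replaced by $\mathcal S_h(B(x,r))\leqslant\alpha(2r)^Q$. The proof in Sect.~\ref{core} then applies unchanged with $a=2^Q\alpha$, and yields~\cite[Theorem~4.5bis]{HK}.

\end{document}
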